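# Conserved charges of self-dual gravity as a chiral model: classification, traces and involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-dual Einstein equations (SDE) can be written as a two dimensional chiral model whose Lie algebra is the Poisson algebra of a surface $\Sigma$. In this form they are known to have infinitely many non-local conserved currents. For closed $\Sigma$ of any genus, we determine all conserved charges that are iterated integrals of polynomial densities in the chiral currents. The densities may be arbitrarily non-local along $\Sigma$.

On the line these charges are generated by the logarithm of the holonomy, by chiral densities, and by one further tower for each independent class in $H^1(\Sigma)$. On the compact slices $S^1\times\Sigma$ the extra towers disappear. Of the holonomy there remain its first coefficient and a doubly infinite family of traces.

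The traces are independent. They commute with each other and with all the other charges, for two compatible Poisson brackets. They generate a maximal commutative algebra of invariant polynomials in the holonomy.

## I. Introduction

The conserved quantities of an integrable field theory in two dimensions usually come from a flat connection that depends on a spectral parameter [1]. For the chiral model on a line, the expansion of the holonomy gives the non-local charges of Lüscher and Pohlmeyer, which Brézin, Itzykson, Zinn-Justin and Zuber obtained by a recursion [2]. On a circle the holonomy is conserved only up to conjugation, and one uses its traces.

Self-dual gravity is related to chiral models with infinite dimensional groups [3]. Starting from the Ashtekar–Jacobson–Smolin equations [4], Husain [5] wrote the SDE as the chiral model for the area preserving diffeomorphisms of a surface, and applied this recursion to it. He later identified the associated affine symmetry [6]. In [5] he asked whether the charges are in involution and whether they come from two Hamiltonian structures. He also asked how a holonomy and its trace could be defined for such a group.

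A good deal is now known about related questions. Conservation laws, hidden symmetries and commuting flows of the heavenly equations were constructed in [7]. Dunajski and Mason [8] gave a recursion operator and a bi-Hamiltonian formulation. Sheftel and Yazıcı [9] did this for Husain's equation, and found its low order symmetries and integrals and a hierarchy of non-local flows. Krasil'shchik and Sergyeyev [10] proved the independence of a tower of non-local conservation laws in the presence of a cosmological constant. More recently the $Lw_{1+\infty}$ charges have been given quasi-local expressions [11].

These works construct charges, but do not decide whether others exist. Moreover, the recursion requires an inverse derivative, which is in general obstructed on a compact slice. This leaves three questions. Has the recursion found all charges of its kind? Which charges survive on a compact slice? Do the survivors commute?

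This paper answers these questions for a class of functionals that contains all the charges of the recursion, the energy, the momentum, and their products. We know of no earlier classification of this kind. The tools we borrow are Chen's iterated integrals and the prolongation algebra of Wahlquist and Estabrook [12], Kac's construction of a graded Lie algebra from its local part [13], and the cocycles of Kirillov and Roger [14].

In the next section we construct the charges and state the theorem. Section III contains two lemmas on the Poisson algebra. Sections IV and V give the classification on the line and on the circle, and section VI proves involution. The last section is a discussion.

## II. Chiral model and its holonomy

Let $\Sigma$ be a closed connected surface with area form $\omega$. Put $\{f,g\}\,\omega=df\wedge dg$ and $\langle f,g\rangle=\int fg\,\omega$. The SDE in the form of [5] are

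$$\partial_t a_0=-a_1',\qquad \partial_t a_1=a_0'-\{a_0,a_1\},\tag{2.1}$$

where a prime denotes $\partial_x$. The mean values of $a_0,a_1$ over $\Sigma$ do not enter the metric. We therefore take $a_0,a_1$ in the Lie algebra $\mathfrak g$ of smooth functions of zero mean, identified with functions modulo constants. We allow complex values, since polynomial identities extend from real to complex data.

The algebra $\mathfrak g$ is perfect, in a continuous way. Let the real functions $\phi_i$ embed $\Sigma$ in a Euclidean space. The operator $\Delta=\sum_i\{\phi_i,\{\phi_i,\cdot\}\}$ is elliptic and self-adjoint, and its kernel is the constants. With $\sigma_if=\{\phi_i,\Delta^{-1}f\}$ we have

$$f=\sum_i\{\phi_i,\sigma_if\},\qquad f\in\mathfrak g.\tag{2.2}$$

In terms of $u=\frac12(a_1+ia_0)$, $v=\frac12(a_1-ia_0)$ and $D=i\partial_t$, equations (2.1) become

$$Du=u'-\{u,v\},\qquad Dv=-v'-\{u,v\}.\tag{2.3}$$

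We write $w=(u,v)$. On the *line* the data are smooth and of compact support. On the *circle* they are smooth and of period one, and integrals run over $[0,1]$.

An *iterated charge* is a constant plus a finite sum of functionals

$$\int_{x_1<\dots<x_n}K_n\big(w(x_1),\dots,w(x_n)\big)\,dx_1\cdots dx_n.\tag{2.4}$$

Here $K_n$ is any continuous polynomial on $(\mathfrak g\oplus\mathfrak g)^n$ that vanishes when one of its $n$ arguments is zero. A continuous polynomial means a finite sum of continuous multilinear forms evaluated on the diagonal. Thus $K_n$ may have any distributional kernel along $\Sigma$. Products of iterated charges are iterated charges.

We call $F$ *conserved* if $DF$, computed from (2.3), vanishes for all smooth data. It is then constant along every smooth solution with these boundary conditions. No solvability of the Cauchy problem is assumed.

We shall often use the following identity. Let $T$ be the ordered exponential of $\ell$ over $[x_-,x_+]$, defined by $T'=T\ell$. For any variation $\delta$ and any function $\rho(x)$,

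$$\delta T=T\rho(x_+)-\rho(x_-)T+\int T(x_-,x)\big(\delta\ell-\rho'+[\rho,\ell]\big)T(x,x_+)\,dx.\tag{2.5}$$

There are three families of charges.

*The holonomy.* Put $\alpha=\lambda/(\lambda+i)$ and $\beta=\lambda/(\lambda-i)$, so that $\alpha+\beta=2\alpha\beta$. Define

$$L=\alpha u+\beta v=\frac{\lambda a_0+\lambda^2a_1}{1+\lambda^2},\qquad M=\alpha u-\beta v.\tag{2.6}$$

Then $DL-M'+\{M,L\}=0$. Since $L=O(\lambda)$, its ordered exponential $T$ exists as a formal series in $\lambda$. By the Magnus formula, $\log T=\Omega(\lambda)=\sum_{n\ge1}\Omega_n\lambda^n$, where each $\Omega_n\in\mathfrak g$ is a finite sum of iterated integrals of Poisson brackets. The first two are

$$Q:=\Omega_1=\int a_0\,dx,\qquad \Omega_2=\int a_1\,dx+\frac12\int_{x<y}\{a_0(x),a_0(y)\}\,dx\,dy.$$

By (2.5), $D\Omega=0$ on the line. The charges of the recursion in [6] are the coefficients of $e^{-\operatorname{ad}\Omega}$ acting on a test function. They must be kept as functions on $\Sigma$, because every bracket integrates to zero.

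On the circle $D\Omega=\{\Omega,M(0)\}$. So $Q$ is conserved, and so are the *traces* $\tau_{k,n}$ defined by

$$\tau_k(\lambda)=\frac1k\int_\Sigma\Big(\frac{\Omega(\lambda)}{\lambda}\Big)^k\omega=\sum_{n\ge0}\tau_{k,n}\lambda^n,\qquad k\ge2.\tag{2.7}$$

*The cohomological charges.* A closed one-form $\theta$ defines the cocycle [14]

$$\psi_\theta(f,g)=\int_\Sigma f\,dg\wedge\theta.$$

Fix closed forms $\theta_r$ representing a basis of $H^1(\Sigma)$. Their cocycles $\psi=(\psi_r)$ define a central extension $\hat{\mathfrak g}=\mathfrak g\oplus H$, with $\dim H$ equal to twice the genus.

Computed in $\hat{\mathfrak g}$, the logarithm of the holonomy acquires a central part $C(\lambda)=O(\lambda^2)$. The curvature of (2.6) becomes $2\alpha\beta\,\psi(u,v)$. On the line, (2.5) then gives

$$(1+\lambda^2)\,DC(\lambda)=2\lambda^2\int\psi(u,v)\,dx.$$

Therefore the coefficient $\Gamma_n\in H$ of $\lambda^n$ in $(1+\lambda^2)C(\lambda)$ is conserved for every $n\ge3$.

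*The chiral charges.* The moments $I_k(u)=\int u^k\omega$, $k\ge2$, satisfy $DI_k(u)=I_k(u)'$. Likewise $DI_k(v)=-I_k(v)'$. These densities are familiar [15].

A *chiral charge* $F_+$ is either $1$ or an integral (2.4) with $K_n=m_1(u(x_1))\cdots m_n(u(x_n))$, where the $m_j$ are non-constant monomials in the $I_k$. We define $F_-$ in the same way with $v$. These charges are conserved on the line. On the circle the *cyclic* ones, obtained by summing over cyclic permutations of the $m_j$, are conserved.

We can now state the result.

**Theorem.**

**(A)** *On the line, an iterated charge is conserved if and only if it is a finite sum of products $P\,F_+F_-$. Here $F_\pm$ are chiral charges, and $P$ is a continuous polynomial in finitely many $\Omega_n$ ($n\ge1$) and $\Gamma_n$ ($n\ge3$). Any finite number of the $\Omega_n$ and $\Gamma_n$ can be given arbitrary values.*

**(B)** *On the circle, an iterated charge is conserved if and only if it is a finite sum of products $P\,F_+F_-$ in which $F_\pm$ are cyclic and $P$ is a polynomial in the $\tau_{k,n}$, $n\geq1$, whose coefficients are continuous polynomials in $Q$. These traces satisfy no relation with such coefficients.*

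**(C)** *For both of the compatible Poisson structures (6.1) and (6.2), the traces commute with all the charges in (B), and in particular with each other. A continuous polynomial in the $\Omega_n$ commutes with all the traces only if it is a polynomial $P$ as in (B).*

## III. Two lemmas on the Poisson algebra

**Lemma 1.** *Let $c$ be a continuous bilinear form on $\mathfrak g$.*

*(a) If $c(\{f,g\},h)=c(f,\{g,h\})-c(g,\{f,h\})$, then $c(f,g)=\psi_\theta(f,g)+\nu(\{f,g\})$ for a closed form $\theta$ and a distribution $\nu$. In particular $c$ is skew.*

*(b) If $c(\{f,g\},h)+c(g,\{f,h\})=0$, then $c$ is a multiple of $\langle\ ,\ \rangle$.*

For skew $c$, part (a) is a theorem of Janssens and Vizman [14]. We need it without that assumption.

*Proof.* Write $c(f,g)=\langle Jf,g\rangle$, where $Jf$ is a distribution modulo constants. The hypothesis is $J\{f,g\}=\{Jf,g\}+\{f,Jg\}$ in case (a), and $J\{f,g\}=\{f,Jg\}$ in case (b).

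Suppose that $f$ vanishes on a disc. In both cases $\{Jf,g\}=0$ there for every $g$ supported in the disc, so $Jf$ is constant on it. Hence $J$ restricts to each disc with Darboux coordinates $p,q$. On such a disc we work modulo constants. The quadratic polynomials form a copy of $\mathfrak{sl}_2$.

We use the following observation. *A continuous map that kills $p$ and $q$, and commutes with $\partial_p$, $\partial_q$ and $\mathfrak{sl}_2$, is zero.* Indeed, suppose that it kills the polynomials of degree less than $n$, where $n\ge2$. It then maps the homogeneous polynomials of degree $n$ equivariantly to linear functions, and so kills them by Schur's lemma. Polynomials are dense, which proves the claim.

In case (b), $J$ maps linear functions equivariantly to linear functions, and so acts on them by a scalar $\kappa$. The observation gives $J=\kappa$.

In case (a), the relation $\{p,q\}=1$ shows that $(Jp)_p+(Jq)_q$ is a constant, which we call $-\kappa$. The distributional vector field

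$$\xi=(Jp+\kappa p)\,\partial_p+(Jq+\kappa q)\,\partial_q$$

has divergence $\kappa$. Hence $f\mapsto\xi f-\kappa f$ is a derivation of the bracket, and it agrees with $J$ on $p$ and $q$.

The difference of the two derivations commutes with $\partial_p$ and $\partial_q$. It therefore restricts to a cocycle on $\mathfrak{sl}_2$ with values in the linear functions. By Whitehead's lemma this cocycle is removed by adding a constant vector field to $\xi$. The observation now gives $Jf=\xi f-\kappa f$.

The pair $(\xi,\kappa)$ is determined by $J$, so it is globally defined. Integrating $\operatorname{div}\xi=\kappa$ over $\Sigma$ gives $\kappa=0$. Thus $i_\xi\omega$ is a closed current. By de Rham's theorem it is the sum of a smooth closed form and the differential of a distribution. This gives (a). ∎

**Lemma 2.** *Let $Z(Q,y)$ be a continuous polynomial in $Q\in\mathfrak g$ and a parameter $y$ in a Fréchet space, with values in distributions modulo constants. Let its degree in $Q$ be at most $d$. If $\{Q,Z\}=0$ identically, then*

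$$Z=\sum_{j=1}^d b_j(Q,y)\,Q^j$$

*for unique continuous scalar polynomials $b_j$.*

*Proof.* It suffices to take $Q$ real. We first show that $Z$ is smooth on $\Sigma$. The wave front set of a solution of $\{Q,Z\}=0$ lies in the characteristic set $\{(z,\xi):dQ(z)\wedge\xi=0\}$ [16]. Given a non-zero covector $(z,\xi)$, choose $R$ with $dR(z)\wedge\xi\ne0$. For all but one real $s$, this covector is outside the wave front set of $Z(Q+sR,y)$. By interpolation in $s$, $Z(Q,y)$ is a linear combination of $d+1$ such distributions. Its wave front set is therefore empty.

By the closed graph theorem, the values $Z(z)$ of the zero-mean representative are continuous polynomials in $(Q,y)$.

Fix points $z\ne z'$. In the hyperplane $Q(z)=Q(z')$, the functions $Q$ for which a regular level arc joins $z$ to $z'$ form a non-empty open set. On this set $Z(z)=Z(z')$. By polynomiality the same holds on the whole hyperplane.

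Now take $d+2$ distinct points, and form the determinant with rows

$$\big(1,\ Q(z_i),\ \dots,\ Q(z_i)^d,\ Z(z_i)\big).$$

It is divisible by every $Q(z_i)-Q(z_j)$, and hence by their product, which has degree $(d+1)(d+2)/2$. Its own degree in $Q$ is at most $d(d+1)/2+d$, so it vanishes.

Keep $d+1$ of the points fixed. Cramer's rule expresses $Z$ as a polynomial of degree $d$ in the function $Q$. Each coefficient is a determinant divided by the Vandermonde product. The same divisibility shows that the quotient is a continuous polynomial. Uniqueness holds because the powers of a non-constant function are linearly independent. ∎

It follows that *every continuous polynomial $P$ on $\mathfrak g$ that is invariant under the adjoint action is a polynomial in the $I_k$.* For we may take $P$ homogeneous of degree $k>0$. Its gradient is $\sum b_j(u)u^j$, and by uniqueness the $b_j$ are invariant and of lower degree. Euler's identity gives $kP=\sum b_jI_{j+1}$, and we conclude by induction.

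## IV. Conservation laws on the line

We first turn conservation into a set of algebraic relations. Fix a bound $N$ on the polynomial degree. Let $\mathcal T$ be the tensor algebra on $\bigoplus_{k\ge1}S^k(\mathfrak g\oplus\mathfrak g)$, with words of total degree greater than $N$ set to zero. Put

$$\ell(w)=\sum_{k\geq1}w^k=\mathcal A(u)+\mathcal B(v)+\mathcal N(u,v),$$

where $\mathcal N$ collects the monomials that contain both $u$ and $v$. Let $S$ be the ordered exponential of $\ell(w(x))$.

Every iterated charge of degree at most $N$ has the form $F=K(S)$, where $K$ is a linear functional on $\mathcal T$ with continuous multilinear components. It is enough to consider data with values in finite dimensional subspaces of $\mathfrak g$, since these are dense. For such data no completion of $\mathcal T$ is needed. The elements $S$ of step function data span $\mathcal T$, as one sees by expanding products of the exponentials $e^{\epsilon\ell(w)}$.

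Equation (2.5), with $\rho=\mathcal A(u)-\mathcal B(v)$, gives

$$DF=\int K\Big(S(-\infty,x)\big[\partial_u\mathcal N\cdot u'-\partial_v\mathcal N\cdot v'+\mathcal F(w)\big]S(x,\infty)\Big)dx,\tag{4.1}$$

where $\mathcal F=-(\partial_u\ell+\partial_v\ell)\cdot\{u,v\}+[\rho,\ell]$.

Suppose that $F$ is conserved. Take data consisting of two separated pieces, with ordered exponentials $S_1$ and $S_2$. Between them insert a loop in $\mathfrak g\oplus\mathfrak g$, based at zero and traversed in an interval of length $\epsilon$. As $\epsilon\to0$, equation (4.1) gives

$$\oint(\partial_uf\cdot du-\partial_vf\cdot dv)=0,\qquad f=K(S_1\mathcal NS_2).$$

Hence $\partial_u\partial_vf=0$. Since $f$ vanishes when $u=0$ or $v=0$, it vanishes identically. So $K$ annihilates the two-sided ideal generated by the values of $\mathcal N$.

What remains of (4.1) contains no $x$ derivatives, so it also vanishes for step function data. Insert now a constant value $(u,v)$ on an interval of length $\epsilon$. The coefficient of $\epsilon$ is

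$$K\big(S_1\mathcal F(u,v)S_2\big)+G\big(\mathcal A(u)\big)+G\big(\mathcal B(v)\big)=0,$$

where $G$ is a linear functional depending on the two pieces. Because $\mathcal F(u,0)=\mathcal F(0,v)=0$, the last two terms vanish separately.

Thus *$F$ is conserved if and only if $K$ annihilates the ideal generated by the values of $\mathcal N$ and $\mathcal F$.* The converse is immediate from (4.1).

The algebra $\mathfrak g$ acts on $\mathcal T$ by the derivations $\delta_f$ that extend $\{f,\cdot\}$. The criterion just found shows that if $K$ is conserved, so are $K(s\,\cdot\,s')$ and $K\circ\delta_f$. The common kernel of all conserved $K$ is therefore an ideal stable under the $\delta_f$. Let $U$ be the quotient algebra. By construction, the conserved $K$ separate the points of $U$.

In $U$ we have $\mathcal N=0$, and $\mathcal F=0$ reads

$$\delta_v\mathcal A(u)-\delta_u\mathcal B(v)+2[\mathcal A(u),\mathcal B(v)]=0.\tag{4.2}$$

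Let $A,B$ be the linear parts of $\mathcal A,\mathcal B$, and let $\mathcal A_k,\mathcal B_k$ be their parts of degree $k\ge2$. The bilinear part of (4.2) is

$$2[A(u),B(v)]=A(\{u,v\})+B(\{u,v\}).\tag{4.3}$$

Let $\mathfrak n\subset U$ be the nilpotent Lie algebra generated by the values of $A$ and $B$, and put $\mathfrak G=\mathfrak n\rtimes\mathfrak g$. This algebra is perfect, because $[\delta_f,A(g)]=A(\{f,g\})$ and likewise for $B$. Define

$$X(f)=\delta_f-2A(f),\qquad Y(f)=\delta_f-2B(f).$$

Then (4.3) gives

$$[\delta_f,X(g)]=X(\{f,g\}),\quad[\delta_f,Y(g)]=Y(\{f,g\}),\quad[X(f),Y(g)]=\delta_{\{f,g\}}.\tag{4.4}$$

These are the relations of a local Lie algebra in the sense of [13]. Alone they do not constrain brackets of the $X$'s among themselves. The missing constraints come from nilpotency, through the next lemma.

**Lemma 3.** *Consider a $\mathfrak G$-module on which every product of $N+1$ elements of $\mathfrak n$ vanishes. A vector killed by all $Y(f)$, or by all $X(f)$, is killed by $\mathfrak G$.*

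*Proof.* The vectors killed by all $Y(f)$ form a subspace $E$ that is stable under the $\delta_f$. On $E$ we have $\delta_f=2B(f)$, so every product of $N+1$ of the $\delta_f$ vanishes there. Since $\mathfrak g$ is perfect, $\delta_f=B(f)=0$ on $E$.

For $e\in E$, equation (4.3) now gives $A(\{f,g\})e=-2B(g)A(f)e$. Iterating this with (2.2) gives $A(f)e=0$. The argument for $X$ is the same. ∎

We apply the lemma first to the non-linear densities. The remaining parts of (4.2) are

$$Y(v)\mathcal A_k(u)=0,\qquad X(u)\mathcal B_k(v)=0,\qquad[\mathcal A_j(u),\mathcal B_k(v)]=0,$$

where $\mathfrak n$ acts on $U$ by commutators. By Lemma 3, $\mathcal A_k(u)$ and $\mathcal B_k(v)$ commute with $\mathfrak n$ and are killed by all $\delta_f$.

Each $K(\mathcal A_k(u))$ is thus an invariant polynomial, and hence a polynomial in the $I_j(u)$. There are finitely many monomials of degree $k$ in the $I_j$. So $\mathcal A_k(u)$ is a combination of them with constant coefficients in $U$, and likewise for $\mathcal B_k(v)$. Consequently

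$$S=S_0\,S_+S_-\qquad\text{in }U.\tag{4.5}$$

Here $S_0$ is the ordered exponential of $A(u)+B(v)$, and $S_\pm$ are finite sums of chiral charges with constant coefficients.

We next identify $\mathfrak G$ up to its centre $\mathfrak z$. The centre lies in $\mathfrak n$, since $\mathfrak g$ has trivial centre. The quotient $\mathfrak G/\mathfrak z$ has trivial centre, since $\mathfrak G$ is perfect. We claim that

$$f\mapsto\delta_f,\qquad\zeta f\mapsto X(f),\qquad\zeta^{-1}f\mapsto Y(f)\tag{4.6}$$

extends to a homomorphism $\mathfrak g[\zeta,\zeta^{-1}]\to\mathfrak G/\mathfrak z$.

Let $\mathfrak P_0,\mathfrak P_1,\mathfrak P_{-1}$ be the graphs of the three maps (4.6) in $\mathfrak g[\zeta,\zeta^{-1}]\oplus\mathfrak G/\mathfrak z$. For $n\geq2$ put $\mathfrak P_{\pm n}=[\mathfrak P_{\pm1},\mathfrak P_{\pm(n-1)}]$. By (4.4) and the Jacobi identity,

$$[\mathfrak P_0,\mathfrak P_{\pm n}]\subset\mathfrak P_{\pm n},\qquad[\mathfrak P_{\mp1},\mathfrak P_{\pm n}]\subset\mathfrak P_{\pm(n-1)}\qquad(n\ge1).$$

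So $\sum_n\mathfrak P_n$ is a subalgebra, and $\mathfrak P_n$ projects onto $\zeta^n\mathfrak g$. It remains to show that $(0,e)\in\mathfrak P_n$ implies $e=0$.

This is clear for $|n|\le1$. For $n\ge2$ we have $(0,[Y(f),e])\in\mathfrak P_{n-1}$, so $[Y(f),e]=0$ by induction. By Lemma 3, $e$ is central in $\mathfrak G/\mathfrak z$, and so $e=0$. For $n\le-2$ we use $X$ instead. This proves the claim.

We now determine the central terms. Lift the homomorphism by setting $X_0(f)=\delta_f$, $X_1=X$, $X_{-1}=Y$, and

$$X_{\pm n}(f)=\sum_i\big[X_{\pm1}(\phi_i),X_{\pm(n-1)}(\sigma_if)\big],\qquad n\ge2.$$

Then

$$c_{m,n}(f,g)=[X_m(f),X_n(g)]-X_{m+n}(\{f,g\})$$

is a cocycle on the loop algebra with values in $\mathfrak z$. By (4.4), $c_{0,0}=c_{0,\pm1}=c_{1,-1}=0$. Composing it with any conserved $K$ gives a continuous scalar cocycle, which we denote for the moment by the same letter. (Cocycles of current algebras are studied in general in [17]. Our case follows directly from Lemma 1.)

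Put $s=m+n$. The cocycle identity for the elements $f,\ \zeta^mg,\ \zeta^nh$ is

$$c_{m,n}(\{f,g\},h)+c_{m,n}(g,\{f,h\})=c_{0,s}(f,\{g,h\}).$$

For $m=0$ this is the hypothesis of Lemma 1(a), so $c_{0,s}$ is a skew cocycle of the form given there. Subtracting the case $m=0$ and using Lemma 1(b), we find

$$c_{m,s-m}=c_{0,s}+\kappa_m\langle\ ,\ \rangle,\qquad\kappa_0=0.$$

Antisymmetry gives $\kappa_{s-m}=-\kappa_m$. The general cocycle identity gives $\kappa_l+\kappa_m+\kappa_n=0$ whenever $l+m+n=s$. Hence $\kappa_m=m\kappa_1$ and $s\kappa_1=0$. For $s=0$ we have $\kappa_1=0$ as well, because $c_{1,-1}=c_{0,0}$. Since the $K$ separate points, $c_{m,n}=c_{0,m+n}$ holds for the $\mathfrak z$-valued cocycle.

Suppose that $\psi_\theta$ vanishes on the kernel of the bracket map $\Lambda^2\mathfrak g\to\mathfrak g$. By (2.2) it then equals $\nu(\{\ ,\ \})$ for a distribution $\nu$, and this forces $\theta$ to be exact. We may therefore choose elements $\xi_r$ of that kernel dual to the $\psi_r$. In particular $\hat{\mathfrak g}$ is perfect.

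Put $z_{s,r}=c_{0,s}(\xi_r)$. By Lemma 1(a), every $K$ annihilates the values of $c_{0,s}-\sum_r\psi_rz_{s,r}$ on the kernel of the bracket. Therefore

$$c_{0,s}(f,g)=\sum_r\psi_r(f,g)\,z_{s,r}+\nu_s(\{f,g\})$$

for a linear map $\nu_s:\mathfrak g\to\mathfrak z$. By (2.2), $\nu_s$ is continuous when composed with any $K$. It follows that

$$\Phi\big(\zeta^s(f,e)\big)=X_s(f)+\nu_s(f)+\sum_re_rz_{s,r}$$

is a homomorphism from $\hat{\mathfrak g}[\zeta,\zeta^{-1}]$ to $\mathfrak G$. For $s=0,\pm1$, both $\nu_s$ and $z_{s,r}$ vanish.

Finally put $\zeta=(i-\lambda)/(i+\lambda)$. Then $\alpha=\frac12(1-\zeta)$ and $\beta=\frac12(1-\zeta^{-1})$, so

$$\Phi(L)=A(u)+B(v).$$

The map $\Phi$ sends the ideal of multiples of $\alpha$ into $\mathfrak n$. As $\hat{\mathfrak g}$ is perfect, it kills the multiples of $\alpha^{N+1}$. It also kills $\alpha H+\beta H$, which equals $(\lambda H+\lambda^2H)/(1+\lambda^2)$. So it descends to the nilpotent Lie algebra

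$$\mathfrak h_N=\lambda\hat{\mathfrak g}[[\lambda]]\big/\big(\lambda^{N+1}\hat{\mathfrak g}[[\lambda]]+\alpha H+\beta H\big).$$

The linear coordinates on $\mathfrak h_N$ are exactly $\Omega_1,\dots,\Omega_N$ and $\Gamma_3,\dots,\Gamma_N$. The Magnus formula gives $S_0=\exp\Phi(\Omega,\Gamma)$, and (4.5) becomes

$$F=K\big(e^{\Phi(\Omega,\Gamma)}S_+S_-\big).\tag{4.7}$$

This is the form asserted in (A). The converse was shown in section II.

It remains to prove independence. The elements $(\lambda a_0+\lambda^2a_1)/(1+\lambda^2)$ form a subspace that generates $\mathfrak h_N$, because $\hat{\mathfrak g}$ is perfect. The exponentials of a generating subspace of a nilpotent Lie algebra generate its whole group, by induction along the central series. Each such exponential is the holonomy of data $\chi(x)(a_0,a_1)$, with $\chi$ a bump function of integral one. Placing bumps side by side gives every element of the group. This works equally for real data, and inside any interval. Part (A) is proved.

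## V. Conservation laws on the circle

Let $F=K(S)$ be conserved on the circle. The argument following (4.1) can be carried out with data supported in $(0,1)$. So $K$ descends to $U$, and (4.7) holds. Only the boundary terms of (2.5) remain:

$$DF=K\big([S,\rho(w(0))]\big).$$

We can change $w(0)$ at will while changing $S$ arbitrarily little. Since the values of $\rho$ generate $U$, conservation means that $K(ss')=K(s's)$ for all $s,s'\in U$.

The factors $S_\pm$ in (4.7) come from finite dimensional truncated free algebras, whose images commute with each other and with $\mathfrak n$. A linear functional on such an algebra that vanishes on commutators is a combination of cyclic sums of word coefficients. Expanding in these gives $F=\sum P\,F_+F_-$ with $F_\pm$ cyclic. Each coefficient has the form $P=K(e^{\Phi(\Omega,\Gamma)}s)$, where $s$ commutes with $\mathfrak n$. It is therefore invariant under the adjoint action of $\mathfrak h_N$.

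We now find all such invariants. For a finite dimensional semisimple algebra, the corresponding invariants of the truncated current algebra are due to Raïs and Tauvel [18].

Let $P$ depend on variables of index at most $n$, where $n\ge2$. The element $\lambda^{n-1}\eta$, with $\eta\in\mathfrak g$, leaves the variables of lower index fixed. It shifts $\Omega_n$ by $\{\eta,Q\}$ and, if $n\geq3$, shifts $\Gamma_n$ by $\psi(\eta,Q)$. So invariance requires

$$\Big\langle\frac{\delta P}{\delta\Omega_n},\{\eta,Q\}\Big\rangle+\psi_\theta(\eta,Q)=0,\qquad\theta=\sum_r\frac{\partial P}{\partial\Gamma_{n,r}}\,\theta_r,\tag{5.1}$$

with $\theta=0$ if $n=2$.

Let $\gamma$ be a simple closed curve on $\Sigma$. The real functions $Q$ with a regular level curve isotopic to $\gamma$ form a non-empty open set. For such $Q$, take $\eta=\chi(Q)$ on a thin annulus of level curves and $\eta=0$ elsewhere, with $\chi$ a bump function. Then $\{\eta,Q\}=0$, and (5.1) gives $\oint_\gamma\theta=0$.

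This period is a polynomial, so it vanishes identically. As $\gamma$ was arbitrary, $P$ does not depend on $\Gamma_n$.

Now expand $P$ in powers of $\Omega_n$. By (5.1), each of the resulting multilinear forms vanishes when one of its arguments is $\{\eta,Q\}$. Apply Lemma 2 to the first argument, with all the other variables as parameters. By uniqueness the coefficients $b_j$ have the same vanishing property in the remaining arguments, so we may repeat the step.

It follows that $P$ is a polynomial in finitely many of the quantities $\langle Q^{k-1},\Omega_n\rangle$. Its coefficients are continuous polynomials in the variables of lower index. But (2.7) shows that

$$\tau_{k,n-1}=\langle Q^{k-1},\Omega_n\rangle+\text{a polynomial in }\Omega_1,\dots,\Omega_{n-1}.\tag{5.2}$$

So $P$ is a polynomial in the $\tau_{k,n-1}$ with coefficients of the same kind.

For $Q\ne0$, any finite number of the quantities (5.2) take arbitrary values as $\Omega_n$ varies. Since they are invariant, each coefficient must itself be invariant. Induction on $n$ now leaves only coefficients depending on $Q$.

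The same observation, together with the last assertion of (A), shows that there are no relations. The converse was shown in section II. This proves (B).

## VI. Involution

Let a functional have smooth gradients $\chi_0,\chi_1$ with respect to $a_0,a_1$. Its Hamiltonian vector field for the usual bracket of the chiral model [1] is

$$\delta a_0=\chi_1'+\{a_1,\chi_1\}+\{a_0,\chi_0\},\qquad\delta a_1=\chi_0'+\{a_1,\chi_0\}.\tag{6.1}$$

The second structure is that of the dual chiral model [19]:

$$\delta a_0=\chi_1',\qquad\delta a_1=\chi_0'+\{a_0,\chi_1\}.\tag{6.2}$$

In both, the energy $\frac12\int(\langle a_0,a_0\rangle-\langle a_1,a_1\rangle)\,dx$ generates (2.1).

The two are compatible. Their combination with coefficients $s_1,s_2$ is the Lie–Poisson structure of the loop algebra of $\mathfrak g\otimes\mathfrak a$, extended by a Kac–Moody cocycle. Here $\mathfrak a$ is the commutative associative algebra

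$$e_0^2=s_1e_0,\qquad e_0e_1=s_1e_1,\qquad e_1^2=s_2e_0.$$

The cocycle is defined by the invariant form with $(e_0,e_1)=s_1+s_2$ and $(e_0,e_0)=(e_1,e_1)=0$.

We compute the gradient of $\tau_k(\mu)$, following the finite dimensional argument [1]. The function $(\Omega/\mu)^{k-1}$ commutes with $\Omega$. Its pairing with $\delta\Omega$ therefore equals its pairing with $\delta T\,T^{-1}$. Let $T(x)$ be the holonomy from the left end to $x$, and put

$$\Psi(x,\mu)=\frac{1}{1+\mu^2}\operatorname{Ad}T(x)^{-1}\Big(\frac{\Omega(\mu)}{\mu}\Big)^{k-1}.$$

Then (2.5) gives $\chi_0=\Psi$ and $\chi_1=\mu\Psi$. Also $\Psi'=-\{L(\mu),\Psi\}$, and $\Psi$ has the same value $\Psi_*(\mu)$ at both ends. So on the circle every $\tau_{k,n}$ has a smooth periodic gradient, and no regularization of the bracket is needed.

Substituting in (6.1) gives

$$\delta u=\frac{\{u,\Psi\}}{1-i\mu},\qquad\delta v=\frac{\{v,\Psi\}}{1+i\mu}.\tag{6.3}$$

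Substituting in (6.2) gives $-\mu^2$ times the same vector field. Thus $\tau_{k,n+2}$ generates in the second structure the negative of the flow that $\tau_{k,n}$ generates in the first. The charges $\tau_{k,0}$ and $\tau_{k,1}$ are Casimirs of the second structure. It is therefore enough to study (6.3). On the line this vector field has compact support, so the following applies there too.

First, (6.3) preserves every $I_j(u(x))$ and $I_j(v(x))$, and hence every chiral charge.

Second, from

$$\alpha(\lambda)-\alpha(\mu)=\frac{i(\lambda-\mu)}{(\lambda+i)(\mu+i)}$$

and the corresponding identity for $\beta$, we obtain

$$(\lambda-\mu)\,\delta L(\lambda)=\lambda\{L(\lambda)-L(\mu),\Psi\}=\lambda\big(\Psi'+\{L(\lambda),\Psi\}\big).$$

By (2.5) this gives $(\lambda-\mu)\,\delta\Omega(\lambda)=\lambda\{\Omega(\lambda),\Psi_*(\mu)\}$. Since $\Psi_*(\lambda)$ commutes with $\Omega(\lambda)$, we can divide by $\lambda-\mu$ in the ring of formal series:

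$$\delta\Omega(\lambda)=\{\eta,\Omega(\lambda)\},\qquad\eta=\lambda\,\frac{\Psi_*(\lambda)-\Psi_*(\mu)}{\lambda-\mu}.\tag{6.4}$$

So each trace acts on the holonomy by conjugation with an element of $\lambda\mathfrak g[[\lambda]]$. This preserves $Q$ and all the traces. By (B), the traces commute with every conserved iterated charge on the circle.

For the converse, let $P(\Omega_1,\dots,\Omega_N)$ commute with the single trace $\tau_{2,N-1}$ in the first structure. For $k=2$ we have

$$\Psi_*(\lambda)=\frac{\Omega(\lambda)}{\lambda(1+\lambda^2)}=\sum_n\Psi_n\lambda^n,\qquad\Psi_n=\Omega_{n+1}-\Omega_{n-1}+\cdots.$$

The coefficient of $\mu^{N-1}$ in (6.4) is conjugation by $\eta=\sum_{j\ge0}\Psi_{N+j}\lambda^{j+1}$. By the independence in (A), any finite number of the coefficients of this $\eta$ are arbitrary when $\Omega_1,\dots,\Omega_N$ are held fixed.

Hence $P$ is invariant under all conjugations by $\lambda\mathfrak g[[\lambda]]$. By section V it is a polynomial in $Q$ and the traces. This proves (C).

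If $P$ is also invariant under $\mathfrak g$, its coefficients are invariant polynomials in $Q$. By section III they are polynomials in the $\tau_{k,0}$. Thus the traces generate a maximal commutative subalgebra of the $\mathfrak g$-invariant polynomials in the holonomy. This is the analogue for area preserving maps of the maximality of Bethe subalgebras in Yangians [20].

## VII. Conclusions and Discussion

We have obtained two results. The first is a complete list of the conserved iterated charges of the SDE in chiral model form. On the sphere, the charges of the recursion and the chiral charges generate all of them. In higher genus the recursion misses the towers $\Gamma_n$. These are not functions of the $\Omega_n$, although they would reduce to smeared $\Omega_n$ if the forms $\theta_r$ were exact. Together the three families exhaust the class.

The second result concerns compact slices, where the questions of [5] were posed. The traces (2.7) are explicit polynomials in the data, defined without any smallness assumption. Together with $Q$, they account for every conjugation invariant polynomial in the holonomy. They are independent and in involution, and the two Hamiltonian structures organize them into infinitely many Lenard chains.

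The scope of the theorem should be kept in mind. The densities in (2.4) may contain any derivatives or integrals along $\Sigma$, but no $x$ derivatives and no explicit dependence on $x$. Non-polynomial charges, such as those built from the group-valued chiral field, are not classified. The spectral parameter is formal, and we do not claim that (2.7) converges. Maximality is an algebraic statement, and does not by itself give action-angle variables. Finally, as in [5], the coordinates have been fixed, and a solution defines a metric only where $\{a_0,a_1\}\ne0$.

It would be of interest to extend the classification to densities with $x$ derivatives. For canonical quantization, part (B) specifies the algebra of iterated charges that one would have to represent on a compact slice, and part (C) shows that the traces lie in its centre.
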